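\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$p$-Gauss curvature flow]{Convergent expansion for\\ the $p$-Gauss curvature flow with flat side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, near the moving boundary of a flat side in the $p$-Gauss curvature flow, the pressure is a convergent power series in the distance $d$ to the interface and in $d^{2/\sigma}$, where $\sigma=n-1/p>0$. This gives its exact H\"older exponent. The initial convex hypersurface is arbitrary. The expansion is of Gevrey class $2$ in time. It is analytic in time under the usual non-degeneracy conditions, but not in general.
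\end{abstract}

\section{Introduction}

Let $\M_0$ be the boundary of a convex body $\Omega_0\subset\R^{n+1}$, $n\ge2$. We consider the $p$-Gauss curvature flow
\begin{equation}\label{flow}
\p_tX=-K^p\omega
\end{equation}
starting from $\M_0$, where $K$ is the Gauss curvature and $\omega$ the outer unit normal. Smooth strictly convex data were treated in \cite{T,C85}. For general data, Andrews \cite[Theorem 15]{A00} constructed a unique viscosity solution $\M_t=\p\Omega_t$. It obeys the comparison principle, and it is the Hausdorff limit of the smooth strictly convex solutions whose initial data approximate $\M_0$.

Throughout we take $p>1/n$, so that flat sides persist for some time \cite{H,A00}. The smoothness of the interface, the boundary of the flat side, was proved for short time by Daskalopoulos and Hamilton \cite{DH}. For long time it was proved in \cite{DL,KLR} when $n=2$ and $\frac12<p\le1$, and by Huang, Wang and Zhou \cite{HWZ1} for all $n$ and $p$. For $C^{1,\alpha}$ estimates across the interface see \cite{DS}. Our subject is the shape of $\M_t$ next to the interface.

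Assume that $\Omega_0\subset\{y_{n+1}\ge0\}$ and that $F_0$ has interior points in $\R^n$, where $F_t=\Omega_t\cap\{y_{n+1}=0\}$. Let $\Gamma_t=\p F_t$, and let $T^*$ be the supremum of the times at which $F_t$ has interior points. The lower part of $\M_t$ is a graph $y_{n+1}=v(y,t)$, and
\begin{equation}\label{v}
v_t=\frac{(\det D^2v)^p}{(1+|Dv|^2)^{\frac{(n+2)p-1}2}} .
\end{equation}
We define three constants and the pressure $g$ by
\[
\sigma=n-\frac1p,\qquad \gamma=\frac2\sigma,\qquad \nu=1+\frac1\sigma,\qquad g=(\nu v)^{1/\nu}.
\]
The results of \cite{HWZ1,HWZ2} require the following conditions at $t=0$.
\begin{itemize}
\item[(I1)] The level sets of $v$ near $\Gamma_0$ have principal curvatures between two positive constants.
\item[(I2)] On $\Gamma_0$, $|Dg|$ lies between two positive constants.
\item[(I3)] $\M_0\setminus F_0$ is smooth and locally uniformly convex, and $g\in C^{2+\alpha}_\mu$ up to $\Gamma_0$.
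\end{itemize}
Under these conditions, Huang, Wang and Zhou \cite[Theorem 1.1]{HWZ2} showed that $g$ is $C^\infty$ up to $\Gamma_t$ if $\gamma$ is an integer; see also \cite{CW} for short time. If $\gamma$ is not an integer, they obtained $g\in C_\mu^{[\gamma],2+\beta_0}$ with $\beta_0=\min\{1,2(\gamma-[\gamma])\}$. In the normal direction this means $C^{1+[\gamma],\beta_0/2}$.

We replace these estimates by a convergent expansion. For $\kappa\in\{1,2\}$, let $\A^\kappa$ be the class of germs $f(x,t)$ with
\[
|\p_x^a\p_t^jf|\le C^{1+|a|+j}\,(|a|+\kappa j)!\quad\text{for all }a,j .
\]
Thus $\A^1$ consists of the real analytic germs, and $\A^2$ of those which are analytic in $x$ and of Gevrey class $2$ in $t$. Let $d(y,t)$ be the signed distance to $\Gamma_t$, positive outside $F_t$.

\begin{theorem}\label{thm1}
Let $p>1/n$ and let $\Omega_0$ be any convex body as above. Let $0<t_0<T^*$ and $y_0\in\Gamma_{t_0}\setminus\Gamma_0$. Near $(y_0,t_0)$ we have $d\in\A^2$, $d_t>0$, and $\Gamma_t$ has positive principal curvatures. There is a positive function $G(y,\lambda,t)\in\A^2$, defined in a full neighbourhood of $(y_0,0,t_0)$, such that
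\begin{equation}\label{main}
g(y,t)=d\,G(y,d^{\gamma},t)\qquad\text{where } d\ge0 .
\end{equation}
For $y\in\Gamma_t$ and $\lambda=0$,
\begin{equation}\label{coef}
G^{\sigma+1}=\frac{\sigma\,d_t^{1/p}}{K_\Gamma},\qquad G_\lambda=\frac{\sigma}{2(\sigma+3)}\,G^{3+\gamma},
\end{equation}
where $K_\Gamma$ is the Gauss curvature of $\Gamma_t$. The germ of $g$ at $(y_0,t_0)$ is determined by the germ of the family $\Gamma_t$.
\end{theorem}

In particular $g=\sum_{j,k\ge0}g_{jk}\,d^{1+j+k\gamma}$, with coefficients defined on the interface. The series converges and has no logarithmic terms.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm1}, the following hold up to the interface.
\begin{itemize}
\item[(1)] If $\gamma$ is an integer, then $g\in\A^2$.
\item[(2)] Otherwise $g(\cdot,t)\in C^{1+[\gamma],\gamma-[\gamma]}$, and no larger exponent is possible at any point.
\end{itemize}
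\end{corollary}

The exponent in (2) exceeds that of \cite{HWZ2} whenever $\gamma-[\gamma]>\frac12$. For $n=4$ and $p=1$, for instance, it is $C^{1,2/3}$ instead of $C^{1,1/2}$.

The regularity in time depends on the rest of the hypersurface.

\begin{theorem}\label{thm2}
Suppose in addition that $\M_{t_0}\cap\M_0$ lies in the relative interior of $F_0$. Then $d$ and $G$ are real analytic in all variables, including $t$. Under {\rm(I1)--(I3)} this holds for every $t_0\in(0,T^*)$.
\end{theorem}

Hence, under (I1)--(I3) and for integer $\gamma$, the pressure is analytic in space and time up to the interface. This covers the Gauss curvature flow in $\R^3$ and $\R^4$. The last theorem gives a converse of Theorem \ref{thm1}, and shows that the extra hypothesis of Theorem \ref{thm2} cannot simply be dropped.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[(1)] Let $\Gamma_t$ be any germ of a moving hypersurface in $\R^n$ with $d\in\A^2$, $d_t>0$ and positive principal curvatures. Then there is a germ $v\ge0$, convex and $C^1$ in $y$, which vanishes exactly on $\{d\le0\}$, solves \eqref{v} in $\{d>0\}$, and satisfies \eqref{main} with a positive $G\in\A^2$.
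\item[(2)] If $p>1$, there is a closed convex $\M_0$ for which $\Gamma_t$ is a sphere whose radius is strictly decreasing and is not analytic on $(0,T^*)$.
\end{itemize}
\end{theorem}

By (1), the Gevrey exponent $2$ is optimal for local solutions. We do not know whether it is optimal for closed hypersurfaces, or whether (2) holds for $p\le1$.

We work with the support function, which satisfies an affine chart version \eqref{phi} of the singular equation in \cite{HWZ1}. We first bound its tangential derivatives of all orders. We then regard \eqref{phi} as a Fuchsian equation in the normal variable, solve it by a convergent series, and identify the series with the given solution.

Several ideas come from earlier work. The Pogorelov estimate with a linear weight is used as in \cite{S,HTW,HWZ1}; see \cite{GH} for the parabolic case. Reading the tangential Hessian off the equation follows \cite{DL}. Lemma \ref{tan} uses Friedman's method \cite{F}. Proposition \ref{fuchs} is a Fuchsian Cauchy--Kovalevskaya theorem in the spirit of \cite{BG}, proved with the majorants of Lax and Wagschal \cite{W}. Convergent boundary expansions for the complex Monge--Amp\`ere equation were obtained in \cite{HJ}, and analytic dependence on $(x,x^\beta)$ for self-similar thin films in \cite{GGO}.

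Section \ref{s2} contains the a priori estimates. In Section \ref{s3} we expand the support function, and in Section \ref{s4} we prove the theorems.

\medskip\noindent{\bf Notation.}
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Constants may depend on the solution and the base point, but not on the order of differentiation. For $z\in\R^{n-1}$ and $\rho\ge0$, H\"older seminorms $[\,\cdot\,]_\alpha$ refer to the metric $\mu=|z-z'|+|\sqrt\rho-\sqrt{\rho'}|+|t-t'|^{1/2}$. We put
\[
\begin{gathered}
\|V\|_{h,Q}=\sup_Q|V|+h^\alpha[V]_{\alpha,Q},\qquad
Q_R=\{|z-z_0|<R,\ 0<\rho<R^2,\ |t-t_0|<R\},\\
\D=\rho\p_\rho^2+\nu\p_\rho,\qquad
JV=(V_t,\ D_z^2V,\ \sqrt\rho\,D_zV_\rho,\ \rho V_{\rho\rho},\ V_\rho).
\end{gathered}
\]
The space $C_\mu^{2+\alpha}$ consists of the $V$ with $V,D_zV,JV\in C^\alpha_\mu$.

A tangential derivative $\p^\beta=\p_z^a\p_t^j$ has weight $|\beta|=|a|+\kappa j$, with $\kappa=2$ unless stated otherwise. If $k_1+\dots+k_m=|\beta|$, then
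\begin{equation}\label{multi}
\sum_{\beta_1+\dots+\beta_m=\beta,\ |\beta_l|=k_l}\frac{\beta!}{\beta_1!\cdots\beta_m!}\le\frac{|\beta|!}{k_1!\cdots k_m!},
\end{equation}
as one sees by comparing coefficients in $(\sum x_l)^{|a|}(\sum x_l^\kappa)^j$ and $(\sum x_l)^{|\beta|}$.

\section{Some estimates}\label{s2}

Let $S(\omega,t)$ be the support function of $\Omega_t$, and let $r_{ij}=\nabla_{ij}S+S\delta_{ij}$ on $\mathbb S^n$. The flow reads
\begin{equation}\label{S}
\tfrac1p\log(-S_t)+\log\det r_{ij}=0 .
\end{equation}
Below, all times precede the extinction time. Let $\mathcal R$ be the open set where $S(\omega,t)<S(\omega,0)$.

\begin{lemma}\label{moved}
In $\mathcal R$, $S$ is a smooth solution of \eqref{S} with $r_{ij}>0$. For $t<T$ it satisfies there
\begin{gather}
\frac{S(\omega,0)-S(\omega,t)}{(np+1)t}\le-S_t\le\frac{T\,(S(\omega,t)-S(\omega,T))}{t(T-t)},\label{speed}\\
(S(\omega,0)-S(\omega,t))\,r_{ij}\le C\delta_{ij},\label{pog}
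\end{gather}
where $C$ depends only on $n$, $p$ and the diameter of $\Omega_0$.
\end{lemma}

\begin{proof}
Suppose first that the solution is smooth and strictly convex. Chow's Harnack inequality \cite{C91} states that $-t^{np/(np+1)}S_t$ is nondecreasing in $t$. Integrating over $(0,t)$ and $(t,T)$ gives \eqref{speed}.

Put the origin at any point of $\Omega_0$. Then $S(\cdot,0)\ge0$, and $|X|^2=S^2+|\nabla S|^2$ is bounded. Consider a maximum of $-S\,r_{ee}\exp(|X|^2/2)$ over $\{S<0,\ t\le T\}$ and over unit vectors $e$. We may assume that $r_{ij}$ is diagonal there and that $e=e_1$. Let $L=(pS_t)^{-1}\p_t+r^{ij}\nabla_{ij}$. We differentiate \eqref{S}, and use the symmetry of $\nabla_kr_{ij}$ and the identity $\nabla_{ii}r_{11}=\nabla_{11}r_{ii}+r_{11}-r_{ii}$. This gives
\begin{align*}
L\log r_{11}&\ge-\frac n{r_{11}}+\sum_i r^{ii}+\sum_{i\ge2}r^{ii}\Big(\frac{\nabla_ir_{11}}{r_{11}}\Big)^2,\\
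L\log(-S)&=\frac{n+1/p}{S}-\sum_i r^{ii}-\sum_i r^{ii}\frac{S_i^2}{S^2},\qquad
L\frac{|X|^2}2=\sum_i r_{ii}-\sigma S\ge r_{11}.
\end{align*}
At the maximum, $\nabla_ir_{11}/r_{11}=-S_i/S-r_{ii}S_i$. Adding the three formulas, we get
\[
0\ge r_{11}-\frac n{r_{11}}-\frac C{|S|}-\frac C{r_{11}S^2},
\]
so $|S|r_{11}\le C$. Taking as origin the point of $\M_0$ with normal $\omega$, we obtain \eqref{pog}.

In general we approximate. By \eqref{speed} and \eqref{pog}, the approximating equations are uniformly parabolic on compact subsets of $\mathcal R$. They are concave, so the Evans--Krylov and Schauder estimates \cite{L} give smooth convergence there.
\end{proof}

Now fix $(y_0,t_0)$ as in Theorem \ref{thm1}, and fix $T\in(t_0,T^*)$. We choose coordinates so that $y_0=0$, $B_{2\delta_0}(0)\subset F_0$ and $B_{r_0}(-a_0e_n)\subset F_T$, with $\delta_0,r_0,a_0>0$. Every outer normal of $F_{t_0}$ at $0$ is then a positive multiple of a vector $(z_0,1)$, and we fix one. Extend $S$ to $\R^{n+1}$ with homogeneity one, and set
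\[
\psi(z,\tau,t)=S((z,1,-\tau),t).
\]
This function is convex in $(z,\tau)$, nonincreasing in $\tau$ and $t$, and uniformly Lipschitz in $z$. It is bounded for bounded $z$, $\tau\ge0$ and $t\le T$. As $\tau\to\infty$, it tends to the support function $\phi_0(z,t)$ of $F_t$ at $(z,1)$. Equation \eqref{S} becomes
\begin{equation}\label{psi}
\tfrac1p\log(-\psi_t)+\log\det D^2\psi=\log f,\qquad f=(1+|z|^2+\tau^2)^{-\frac{\sigma+2}2}.
\end{equation}

\begin{lemma}\label{C11}
For $(z,t)$ near $(z_0,t_0)$ and $\tau$ large, $\psi$ is smooth and
\[
-\psi_t\approx1,\qquad |D_z^2\psi|\lesssim1,\qquad\psi_{\tau\tau}\lesssim\tau^{-\sigma-2}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: First bounds.}
Since $\phi_0(z_0,t_0)=0$, we can take $\tau_0$ large and then $\delta$ small so that $\psi(z_0,\tau,t)\le\delta_0/2$ for $\tau\ge\tau_0$ and $|t-t_0|\le\delta$. Let $\mathcal G$ be the set of points $(z,\tau,t)$ in this range at which either $|z-z_0|\le\delta$, or $\psi$ has a subgradient in $z$ of length at most $\delta$. In the second case
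\[
r_0|z|-a_0\le\psi\le\delta_0/2+\delta|z-z_0| .
\]
So for small $\delta$ we have $|z|\le C_0$ and $\psi\le\delta_0$ in $\mathcal G$, with $C_0$ independent of $\tau_0$ and $\delta$.

As $\psi(z,\tau,0)\ge2\delta_0$, Lemma \ref{moved} applies in $\mathcal G$. By homogeneity it gives $-\psi_t\approx1$ and $|D^2S(\xi)|\lesssim1$ at $\xi=(z,1,-\tau)$. Since $D^2S(\xi)\xi=0$, we get
\begin{equation}\label{crude}
|D_z^2\psi|\lesssim1,\qquad\psi_{\tau\tau}\lesssim\tau^{-2}\quad\text{in }\mathcal G .
\end{equation}
Moreover $\psi\ge-C|t-t_0|$ for $|z-z_0|\le\delta$, and $\psi\to0$ as $(z,\tau,t)\to(z_0,\infty,t_0)$. By \eqref{crude}, also $D_z\psi\to0$. It therefore suffices to prove
\begin{equation}\label{goal}
\eta^{2(n-1)}\tau^{\sigma+2}\psi_{\tau\tau}\le C\quad\text{where }\ \eta:=\delta^2-|D_z\psi|^2-(t-t_0)^2>0,\ \ \tau\ge\tau_0 .
\end{equation}

{\bf Step 2: The auxiliary function.}
Let $m=\sigma+\frac12$. For $\eps\in(0,1)$ and a small $\epsilon_0>0$, put
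\begin{gather*}
B=\log\psi_{\tau\tau}+\varpi(\tau)+2(n-1)\log\eta+\tfrac{\epsilon_0}2|z|^2,\\
\varpi=(\sigma+2)\log\tau+\tau^{-1}-2m^2\log\big(1+\eps\tau^{1/(2m)}\big).
\end{gather*}
By \eqref{crude}, $B\to-\infty$ as $\tau\to\infty$, and $B\le C$ at $\tau=\tau_0$. So we need only bound $B$ at an interior maximum, uniformly in $\eps$.

Let $k=\tau\varpi'$. For some $\theta\in(0,1)$ we have $k=\sigma+2-\tau^{-1}-m\theta$ and $\tau k'=\tau^{-1}-\frac12\theta(1-\theta)$. Also $\tau^2(\log f)_{\tau\tau}=\sigma+2+O(\tau^{-2})$. Hence, if $\tau_0$ was taken large,
\begin{equation}\label{k}
\tau^2(\log f)_{\tau\tau}-k+\tau k'\ge0,\qquad k^2-k+\tau k'\ge\tfrac14 .
\end{equation}

Let $L=(p\psi_t)^{-1}\p_t+\psi^{\alpha\beta}\p_{\alpha\beta}$, where Greek indices refer to $(z,\tau)$. At the maximum, take a basis $E_1,\dots,E_n$ which is orthonormal for $D^2\psi$, with $E_n$ parallel to $\p_\tau$. Let $a_\alpha$, $b_\alpha$, $c_\alpha$ be the derivatives along $E_\alpha$ of
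\[
\log\psi_{\tau\tau},\qquad\log\tau,\qquad2(n-1)\log\eta+\tfrac{\epsilon_0}2|z|^2,
\]
respectively. Then $a=-kb-c$ and $b_n^2=1/(\tau^2\psi_{\tau\tau})$. Differentiating \eqref{psi} twice in $\tau$ gives
\[
L\log\psi_{\tau\tau}\ge\tau^2(\log f)_{\tau\tau}\,b_n^2+\sum_{i<n}a_i^2 .
\]
Further, $L\varpi=(\tau k'-k)|b|^2$ and $a_i^2\ge(k^2-\frac14)b_i^2-Cc_i^2$. So \eqref{k} yields
\[
L(\log\psi_{\tau\tau}+\varpi)\ge-C|c|^2 .
\]

For $i,j<n$ we have $L\psi_i=(\log f)_i$ and $\psi^{\alpha\beta}\psi_{i\alpha}\psi_{j\beta}=\psi_{ij}$. By \eqref{crude}, $L\eta$ and $\psi^{\alpha\beta}\eta_\alpha\eta_\beta$ are therefore bounded. Writing $\mathcal T=\sum_{i<n}\psi^{ii}$, we obtain
\[
0\ge LB\ge(\epsilon_0-C\epsilon_0^2)\,\mathcal T-C\eta^{-2}.
\]
Thus $\eta^2\mathcal T\le C$ once $\epsilon_0$ is fixed small. On the other hand,
\[
\mathcal T^{n-1}\ge\det(\psi^{ij})_{i,j<n}=\frac{\psi_{\tau\tau}}{\det D^2\psi}\gtrsim\tau^{\sigma+2}\psi_{\tau\tau}.
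\]
Hence $B\le C$, and \eqref{goal} follows as $\eps\to0$.
\end{proof}

We also need the Schauder estimate for operators
\begin{equation}\label{op}
L=-a_0\p_t+\sum_{i,j<n}a_{ij}\p_{ij}+2\sum_{i<n}a_{in}\sqrt\rho\,\p_i\p_\rho+a_{nn}\D .
\end{equation}

\begin{lemma}\label{sch}
Assume that the coefficients belong to $C^\alpha_\mu$, that $a_0$ and $(a_{ij})_{i,j\le n}$ are uniformly positive, and that $a_{in}=0$ on $\{\rho=0\}$ for $i<n$. Then for $0<h<R\le1$ and $V\in C^{2+\alpha}_\mu(\overline{Q_R})$,
\[
\|JV\|_{h,Q_{R-h}}\le C\Big(\|LV\|_{h,Q_R}+h^{-2}\sup_{Q_R}|V|\Big),
\]
with $C$ independent of $h$ and $R$.
\end{lemma}

On cylinders of unit size this is the estimate of \cite{DH}, as stated in \cite[Lemma 2.4]{HWZ2}. In all dimensions it follows from \cite[Theorem 1.1]{P} by freezing the coefficients on $\{\rho=0\}$. For general $h$, rescale $(z,\rho,t)$ by $(h,h^2,h^2)$ and cover by unit cylinders. Away from $\{\rho=0\}$ one uses the classical estimate in the variable $2\sqrt\rho$.

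\section{The regularity for the support function}\label{s3}

\subsection{Derivation of the equation}
Let $\rho=\tau^{-\sigma}$ and $\phi(z,\rho,t)=\psi(z,\tau,t)$. Then $\psi_\tau=-\sigma\rho^\nu\phi_\rho$ and $\psi_{\tau\tau}=\sigma^2\tau^{-\sigma-2}\D\phi$. So \eqref{psi} becomes
\begin{equation}\label{phi}
\tfrac1p\log(-\phi_t)+\log\det M=\log\bar f(z,\rho^\gamma),\qquad
M=\begin{pmatrix}D_z^2\phi&\sqrt\rho\,D_z\phi_\rho\\ \sqrt\rho\,D_z\phi_\rho^{\,T}&\D\phi\end{pmatrix},
\end{equation}
where $\bar f(z,\lambda)=\sigma^{-2}(1+(1+|z|^2)\lambda)^{-(\sigma+2)/2}$. Since $\psi$ is bounded and convex in $\tau$, we have $\rho^\nu\phi_\rho\to0$ as $\rho\to0$. Hence
\begin{equation}\label{avg}
\phi_\rho=\int_0^1\theta^{\nu-1}\,\D\phi(z,\theta\rho,t)\,d\theta .
\end{equation}
By Lemma \ref{C11}, the positive matrix $M$ has bounded diagonal and $\det M\approx1$. Therefore, in some $Q_R$,
\begin{equation}\label{unif}
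M\approx I,\qquad-\phi_t\approx1,\qquad\phi_\rho\approx1 .
\end{equation}
The linearization $L$ of \eqref{phi} has the form \eqref{op}, with $a_0=-1/(p\phi_t)$ and $(a_{ij})=M^{-1}$. We will decrease $R$ and $\alpha$ finitely many times.

\subsection{Regularity in the tangential directions}

\begin{lemma}\label{C2a}
We have $\phi\in C^{2+\alpha}_\mu(\overline{Q_R})$ for some $\alpha\in(0,1)$ with $\alpha\le2\gamma$. Both $\sqrt\rho\,D_z\phi_\rho$ and $\rho\phi_{\rho\rho}$ vanish on $\{\rho=0\}$.
\end{lemma}

\begin{proof}
{\bf Step 1: Interior estimates.}
Consider $\tau_1^\sigma\psi(z_1+\tau_1^{-\sigma/2}z,\tau_1\tau,t_1+\tau_1^{-\sigma}t)$ for $|z|,|t|<1$ and $\frac12<\tau<2$. By \eqref{unif}, it is bounded after subtracting an affine function of $z$. It solves a concave, uniformly parabolic equation whose right hand side is bounded in every $C^k$. So all its derivatives are bounded in the interior.

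Call a function \emph{tame} if it stays bounded after applying $\sqrt\rho D_z$, $\rho\p_\rho$ and $\rho\p_t$ any number of times. We have shown that $J\phi$ is tame. Let
\[
Q_r^-=\{|z-z_1|<r,\ 0<\rho<r^2,\ t_1-r^2<t\le t_1\}.
\]
A tame function with oscillation $O(r^\alpha)$ on all such cylinders lies in $C_\mu^{\alpha/2}$. Indeed, its values at two points at distance $h$, with $\max\sqrt\rho=r$, differ by at most $C\min\{(r+h)^\alpha,h/r\}$.

{\bf Step 2: H\"older estimates for $\phi_t$ and $\phi_\rho$.}
Differentiating \eqref{phi}, we find
\[
L\phi_t=0,\qquad L'\phi_\rho=O(\rho^{\gamma-1}),\qquad L'=L+\rho^{-1/2}\sum_{i<n}a_{in}\p_i+a_{nn}\p_\rho .
\]
Let $\mathcal L$ be $L$ or $L'$. Since $\nu>1$, we have $\mathcal L\log\rho>0$, and $\mathcal L\rho^q\approx\rho^{q-1}$ for each $q>0$. The form of $\mathcal L$ is invariant under the scaling $(rz,r^2\rho,r^2t)$.

Take $r=1$ and $(z_1,t_1)=0$. Suppose that $V\ge0$ and $\mathcal LV\le0$ in $Q_1^-$, and that $V\ge1$ on half of the set $\{|z|<\frac12,\ \frac14<\rho<\frac12,\ -\frac34<t<-\frac12\}$. We claim that $V\ge c>0$ in $Q^-_{1/8}$. The function
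\[
b=\tfrac1{16}+\Lambda\sqrt\rho-|z|^2+t+\eps\log\rho
\]
satisfies $\mathcal Lb\ge0$ if $\Lambda$ is large. Define $\delta$ by $\Lambda\sqrt\delta=\frac1{16}$. The Krylov--Safonov weak Harnack inequality \cite{L} gives $V\ge c_1$ for $|z|\le\frac12$, $-\frac14\le t\le0$ and $\delta\le\rho\le\frac12$. For $\rho\le\delta$ we have $b\le1$, and $b<0$ on $\{|z|=\frac12\}$, on $\{t=-\frac14\}$ and near $\{\rho=0\}$. So $V\ge c_1b$ in the remaining layer, by the maximum principle. The claim follows as $\eps\to0$.

Let $w$ be $\phi_t$ or $\phi_\rho$. In $Q_r^-$, both $\sup w-w$ and $w-\inf w$ become nonnegative supersolutions after adding $C(r^{2\gamma}-\rho^\gamma)$. The claim applies to a multiple of one of them, and gives
\[
\operatorname{osc}_{Q^-_{r/8}}w\le(1-c)\operatorname{osc}_{Q^-_r}w+Cr^{2\gamma}.
\]
Hence $\phi_t,\phi_\rho\in C^\alpha_\mu$ for some $\alpha>0$.

{\bf Step 3: Second derivatives.}
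Interpolating between Steps 1 and 2, we see that $\sqrt\rho D_z\phi_\rho$ and $\rho\phi_{\rho\rho}$ are $O(\rho^{\alpha/4})$. They are tame, hence H\"older continuous. By \eqref{phi}, $\det M$ is H\"older continuous too. The difference $\D\phi\,\det D_z^2\phi-\det M$ is tame and $O(\rho^{\alpha/2})$. It follows that $\det D_z^2\phi$ is H\"older continuous.

Since $D_z^2\phi\approx I$, Caffarelli's estimate for concave uniformly elliptic equations \cite{Ca} bounds each slice $\phi(\cdot,\rho,t)$ in $C^{2,\alpha'}$, uniformly in $(\rho,t)$. Two slices differ by $O(|\rho-\rho'|+|t-t'|)$. By interpolation, $D_z\phi$ and $D_z^2\phi$ are H\"older continuous in all variables.
\end{proof}

\begin{lemma}\label{tan}
In some $Q_R$ we have $|\p^\beta J\phi|\le C^{|\beta|+1}|\beta|!$ for all $\beta$. In particular $\phi_0\in\A^2$.
\end{lemma}

\begin{proof}
Write \eqref{phi} as $\mathcal F(w,\rho^\gamma)=0$, where $w=(J\phi,z)$ and $\mathcal F$ is analytic. Lemma \ref{sch}, applied repeatedly to difference quotients in $z$ and $t$, shows that every $\p^\beta\phi$ lies in $C^{2+\alpha}_\mu(\overline{Q_R})$ after one decrease of $R$. For $|\beta|\ge2$,
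\begin{equation}\label{fdb}
L\p^\beta\phi=-\sum_{m\ge2}\frac1{m!}\sum_{\substack{\beta_1+\dots+\beta_m=\beta\\ \beta_l\ne0}}\frac{\beta!}{\beta_1!\cdots\beta_m!}\,\p_w^m\mathcal F\,[\p^{\beta_1}w,\dots,\p^{\beta_m}w].
\end{equation}
By Cauchy's inequalities, $\|\p_w^m\mathcal F(w,\rho^\gamma)\|_{1,Q_R}\le C^mm!$. For $k\ge1$ define the finite numbers
\[
A_k=\frac1{k!}\max_{|\beta|=k}\ \sup_{0<\ell<R}\ \ell^k\,\|\p^\beta w\|_{\ell/k,\,Q_{R-\ell}} .
\]

Let $|\beta|=k\ge3$, $h=\ell/k$ and $\ell'=\ell-h$. Then $\ell^k\le4\ell'^k$ and $h\le2\ell'/k$. Apply Lemma \ref{sch} to $\p^\beta\phi$ in $Q_{R-\ell'}$. Since $\p^\beta\phi$ is a component of some $\p^{\beta'}w$ with $|\beta'|=k-2$, we have
\[
\ell^kh^{-2}\sup_{Q_{R-\ell'}}|\p^\beta\phi|\le Ck^2(k-2)!\,A_{k-2}.
\]
The norms $\|\cdot\|_{h,Q}$ are submultiplicative and increase with $h$. So \eqref{fdb} and \eqref{multi} give
\begin{equation}\label{rec}
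A_k\le C(A_{k-1}+A_{k-2})+\sum_{m\ge2}C^m\sum_{k_1+\dots+k_m=k}A_{k_1}\cdots A_{k_m},\qquad k\ge3.
\end{equation}
The term $A_{k-1}$ is included only for later use.

Let $N(X)=\sum_{k=1}^lA_kX^k$. As long as $0\le X\le1$ and $CN\le\frac12$, \eqref{rec} implies
\[
N\le C_1X+2CXN+2C^2N^2,\qquad C_1=A_1+A_2+1 .
\]
By continuity in $X$, we get $N\le2C_1X$ on an interval $[0,X_0]$ independent of $l$. Thus $A_k\le C^k$, and we take $\ell=R/2$.
\end{proof}

The same proof applies to \eqref{psi} near any point of $\mathcal R$, in an affine chart of the sphere. There one takes $J=(\p_t,D^2)$, differentiates in all space directions, and uses the classical Schauder estimate. Hence $S(\cdot,t)$ is analytic in $\mathcal R$.

\begin{lemma}\label{time}
If $\M_{t_0}\cap\M_0$ lies in the relative interior of $F_0$, then $\phi_0\in\A^1$.
\end{lemma}

\begin{proof}
The hypothesis implies that $(\omega,t_0)\in\mathcal R$ for all $\omega\ne-e_{n+1}$, and that $\Gamma_{t_0}\cap\Gamma_0=\emptyset$. So for $t$ near $t_0$ we can cover $\mathbb S^n\setminus\{-e_{n+1}\}$ by finitely many charts of two kinds:
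\begin{itemize}
\item boundary charts $(z,\rho)$, in which Lemma \ref{tan} holds;
\item affine charts with closure in $\mathcal R$, in which we use \eqref{psi} and $J=(\p_t,D^2)$.
\end{itemize}
We arrange that slightly smaller charts still cover. Let $\phi^i$ represent $S$ in the $i$-th chart.

The transition between two boundary charts is independent of $t$. On time derivatives of $S$ it has the form $\tilde z=\tilde z(z)$, $\tilde\rho=a(z)^\sigma\rho$, $V=a(z)\tilde V$, with $\tilde z$ and $a>0$ smooth. It therefore preserves $C^{2+\alpha}_\mu$. The other overlaps stay away from $\{\rho=0\}$. So the Schauder estimates on the smaller charts combine to give
\begin{equation}\label{glob}
\max_i\|JV^i\|_{C^\alpha_\mu}\le C\max_i\big(\|LV^i\|_{C^\alpha_\mu}+\sup|V^i|\big),
\end{equation}
with all norms taken on the full charts. Here $V=\chi^j\p_t^jS$ with $j\ge1$, and $\chi(t)$ is a fixed cutoff function with small support, equal to $1$ near $t_0$.

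Now put $A_j=\frac1{j!}\max_i\|\chi^j\p_t^jJ\phi^i\|_{C^\alpha_\mu}$. Commuting $\chi^j$ with $L$ or $J$ produces only a multiple of $j\chi'\chi^{j-1}\p_t^j\phi^i$. Since $\p_t\phi^i$ is a component of $J\phi^i$, this term and $\sup|V^i|$ are at most $Cj!\,A_{j-1}$. Thus \eqref{glob} and \eqref{fdb}, with $\p^\beta=\p_t^j$, give \eqref{rec} again.

We conclude that $|\p_t^j\phi_0|\le C^{j+1}j!$ near $(z_0,t_0)$. By Lemma \ref{tan}, also $|\p_z^a\phi_0|\le C^{|a|+1}|a|!$. A smooth function satisfying both bounds uniformly is jointly analytic \cite{B}.
\end{proof}

\subsection{Expansion in the normal direction}

\begin{proposition}\label{fuchs}
Let $\kappa\in\{1,2\}$. Let $\phi_0\in\A^\kappa$ be any germ at $(z_0,t_0)$ with $D^2\phi_0>0$ and $\p_t\phi_0<0$. Then there is $U(z,\rho,\lambda,t)\in\A^\kappa$ near $(z_0,0,0,t_0)$ such that, with
\begin{equation}\label{TP}
\Theta=\int_0^1\theta^{\nu-1}U(z,\theta\rho,\theta^\gamma\lambda,t)\,d\theta,\qquad
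\Phi=\int_0^1\Theta(z,\theta\rho,\theta^\gamma\lambda,t)\,d\theta,
\end{equation}
the function $\phi=\phi_0+\rho\,\Phi(z,\rho,\rho^\gamma,t)$ solves \eqref{phi}. At $\rho=0$,
\begin{equation}\label{U0}
U(z,0,\lambda,t)=\frac{\bar f(z,\lambda)}{(-\p_t\phi_0)^{1/p}\det D^2\phi_0}.
\end{equation}
Any solution of \eqref{phi} which equals $\phi_0$ on $\{\rho=0\}$ and satisfies the bounds of Lemma \ref{tan} coincides with $\phi$ near $(z_0,0,t_0)$.
\end{proposition}

\begin{proof}
{\bf Step 1: An integral equation.}
On $\lambda=\rho^\gamma$ we have $\phi_\rho=\Theta$ and $\D\phi=U$. Put $s=\sqrt\rho$, and suppress $(z,t)$. Then $s\Theta=\mathsf TU$ and $\rho\Phi=\mathsf BU$, where
\[
\mathsf TU=2s\int_0^1\theta^{2\nu-1}U(\theta s,\theta^{2\gamma}\lambda)\,d\theta,\qquad
\mathsf BU=2s\int_0^1(\mathsf TU)(\theta s,\theta^{2\gamma}\lambda)\,d\theta .
\]
Solving \eqref{phi} for $\D\phi$, we arrive at
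\begin{equation}\label{fix}
U=\mathcal H(w_0+\mathsf KU),
\end{equation}
where
\begin{gather*}
\mathcal H(z,P,b,q,\lambda)=q\cdot P^{-1}q+\frac{\bar f(z,\lambda)}{(-b)^{1/p}\det P},\\
w_0=(z,D^2\phi_0,\p_t\phi_0,0,\lambda),\qquad
\mathsf KU=(0,D_z^2\mathsf BU,\p_t\mathsf BU,D_z\mathsf TU,0).
\end{gather*}
We solve \eqref{fix} with $s$ and $\lambda$ as independent variables.

{\bf Step 2: A Banach algebra.}
Let $\mathcal O$ be a small closed ball about $(z_0,t_0)$. For $u\in C^\infty(\mathcal O)$ define the formal series
\[
[u](X)=\sum_{k\ge0}\frac{X^k}{k!}\max_{|\beta|=k}\sup_{\mathcal O}|\p^\beta u|,
\]
using the weight with the given $\kappa$. Write $\ll$ for coefficientwise inequality. Then $[\p^\beta u]\ll\p_X^{|\beta|}[u]$, and $[u\tilde u]\ll[u][\tilde u]$ by \eqref{multi}.

Let $\varphi(X)=c_0\sum_kX^k/(k+1)^2$, with $c_0>0$ so small that $\varphi^2\ll\varphi$. For $r,\epsilon\in(0,1)$ and $|s|<\epsilon r$, put
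\[
\varphi_s(X)=\varphi\Big(\frac{X+|s|/\epsilon}r\Big).
\]
Then $\varphi_s^2\ll\varphi_s$, and the coefficients of $\varphi_s$ increase with $|s|$. Let $\mathcal E$ be the space of holomorphic maps $U$ from $\{|s|<\epsilon r,\ |\lambda|<\delta\}$ to $C^\infty(\mathcal O)$ such that
\[
[U(s,\lambda)]\ll C\varphi_s\quad\text{for all }s,\lambda .
\]
With the least such $C$ as norm, $\mathcal E$ is a Banach algebra.

We have
\[
\int_0^{|s|}\p_X\varphi_{s'}\,ds'=\epsilon(\varphi_s-\varphi_0)\ll\epsilon\varphi_s,\qquad
\int_0^{|s|}\varphi_{s'}\,ds'\ll\epsilon\varphi_s .
\]
Since $\theta^{2\nu-1}\le1$, it follows that $\|\p_{z_i}\mathsf TU\|\le2\epsilon\|U\|$, and that $\|\p^\beta\mathsf BU\|\le4\epsilon^2\|U\|$ for $|\beta|\le2$. Hence $\|\mathsf K\|\le C\epsilon$.

{\bf Step 3: Existence.}
Let $w_*$ be the value of $w_0$ at $(z_0,t_0)$ and $\lambda=0$. Choose $\varrho>0$ so that the Taylor series of $\mathcal H$ at $w_*$ converges absolutely on the polydisc of radius $3\varrho$. Take $\mathcal O$ and $\delta$ small, and then $r$ small. Since $\phi_0\in\A^\kappa$, each component of $w_0-w_*$ then has norm at most $\varrho$, whatever the value of $\epsilon$.

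On the elements whose components are within $2\varrho$ of $w_*$, the map $\mathcal H$ is Lipschitz and bounded by some $R_0$. Both constants are independent of $\epsilon$ and $r$. So for any $R_1\ge R_0$ and all small $\epsilon$, the right side of \eqref{fix} is a contraction of the ball $\|U\|\le R_1$.

This map preserves reality. It also preserves evenness in $s$, because $\mathcal H$ is even in $q$. So the fixed point is real and is holomorphic in $(\rho,\lambda)$, where $\rho=s^2$. By Cauchy's inequalities it belongs to $\A^\kappa$. Setting $s=0$ in \eqref{fix} gives \eqref{U0}.

{\bf Step 4: Uniqueness.}
Take $\kappa=2$, and recall that $\A^1\subset\A^2$. Replace $\mathcal E$ by the space of continuous maps from $(0,\epsilon r)$ to $C^\infty(\mathcal O)$, with the same norm. Put $\lambda=s^{2\gamma}$, and require $(\epsilon r)^{2\gamma}<\delta$. The estimates of Steps 2 and 3 remain valid.

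If $\tilde\phi$ is another solution, then $\D\tilde\phi$ satisfies \eqref{fix}, by \eqref{avg}. For small $r$, the tangential bounds place both $\D\phi$ and $\D\tilde\phi$ in a ball whose radius $R_1$ does not depend on $\epsilon$. For small $\epsilon$ the map is a contraction of this ball. Hence $\D\phi=\D\tilde\phi$, and so $\phi=\tilde\phi$.
\end{proof}

\section{The regularity for the graph}\label{s4}

The classes $\A^\kappa$ are closed under composition and local inversion of maps $(x,t)\mapsto(\Xi(x,t),t)$. Indeed, their elements are the germs which extend holomorphically in $x$ to functions of Gevrey class $\kappa$ in $(\operatorname{Re}x,\operatorname{Im}x,t)$. Both properties are preserved by these operations \cite{K}.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\kappa=2$ for Theorem \ref{thm1} and $\kappa=1$ for Theorem \ref{thm2}. By \eqref{unif} and Lemmas \ref{tan} and \ref{time}, $\phi_0$ satisfies the hypotheses of Proposition \ref{fuchs}, and $\phi$ is the solution constructed there. In particular, $\phi$ is determined by the germ of $\Gamma_t$.

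The map $Y_0(z,t)=(D\phi_0,\ \phi_0-z\cdot D\phi_0)$ parametrizes $\Gamma_t$ near $y_0$ by its normal $(z,1)$. Since $D^2\phi_0>0$ and $\p_t\phi_0<0$, the principal curvatures are positive, $d\in\A^\kappa$ and $d_t>0$.

The point of $\M_t$ with normal $(z,1,-\tau)$ is the gradient of $S$ there. It is given by
\begin{equation}\label{par}
y=Y_0+\rho Y_1,\qquad y_{n+1}=\sigma\rho^\nu\Theta,\qquad
Y_1=(D_z\Phi,\ \Phi-z\cdot D_z\Phi+\sigma\Theta),
\end{equation}
evaluated at $\lambda=\rho^\gamma$. Now let $\lambda$ be independent of $\rho$. Since $d(Y_0,t)=0$, we can write $d(Y_0+\rho Y_1,t)=\rho E$ with $E\in\A^\kappa$, and
\[
E=\frac{\Phi+\sigma\Theta}{\sqrt{1+|z|^2}}>0\quad\text{at }\rho=0 .
\]
So $Y_1$ is transversal to $\Gamma_t$. Hence the map
\[
(z,\rho,\lambda)\mapsto(y,\tilde\lambda)=(Y_0+\rho Y_1,\ \lambda E^\gamma)
\]
is a local diffeomorphism at $(z_0,0,0)$, with inverse in $\A^\kappa$. It takes $\{\rho\ge0,\ \lambda=\rho^\gamma\}$ onto $\{d\ge0,\ \tilde\lambda=d^\gamma\}$. By \eqref{par}, $g=\rho(\sigma\nu\Theta)^{1/\nu}$. Thus \eqref{main} holds with
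\[
G=(\sigma\nu\Theta)^{1/\nu}/E,
\]
regarded as a function of $(y,\tilde\lambda,t)$.

To prove \eqref{coef}, set $\rho=0$, $\xi=(1+|z|^2)\lambda$ and $U_0=U(z,0,0,t)$. By \eqref{U0} and \eqref{TP},
\[
\Theta=\frac{U_0}\nu\big(1-c\,\xi+O(\xi^2)\big),\qquad
\Phi=\frac{U_0}\nu\Big(1-\frac{c\,\xi}{1+\gamma}+O(\xi^2)\Big),\qquad c=\frac{(\sigma+1)(\sigma+2)}{2(\sigma+3)} .
\]
It follows that
\[
G=G_0\Big(1+\frac{\sigma\,\xi}{2(\sigma+3)}+O(\xi^2)\Big),\qquad G_0=\sqrt{1+|z|^2}\,(\sigma U_0)^{-\frac1{\sigma+1}},
\]
and that $\xi=G_0^{2+\gamma}\tilde\lambda+O(\tilde\lambda^2)$. This gives the second formula in \eqref{coef}. The first follows from \eqref{U0}, because
\[
-\p_t\phi_0=\sqrt{1+|z|^2}\;d_t,\qquad\det D^2\phi_0=(1+|z|^2)^{-\frac{n+1}2}K_\Gamma^{-1}.
\]

Finally, assume (I1)--(I3). The interface then moves with positive speed \cite[Lemma 2.3]{HWZ1}, so $F_t$ lies in the interior of $F_0$ for $t>0$. Each point of $\M_0\setminus F_0$ lies on a sphere enclosing $\Omega_0$, and so leaves $\Omega_t$ at once by comparison. The hypothesis of Theorem \ref{thm2} thus holds for all $t_0\in(0,T^*)$.
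\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is immediate from \eqref{main}. For (2), write
\[
g=d\,G(y,0,t)+d^{1+\gamma}\,\tilde G(y,d^\gamma,t),\qquad\tilde G\in\A^2 .
\]
The first term is analytic in $y$, and the second belongs to $C^{1+[\gamma],\gamma-[\gamma]}$. By \eqref{coef}, $\tilde G>0$ on $\Gamma_t$. So along each normal line the second term is $c\,d^{1+\gamma}(1+o(1))$ with $c>0$, which excludes a larger exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
{\bf Part (1).}
The local support function $\phi_0$ of $\Gamma_t$ satisfies the hypotheses of Proposition \ref{fuchs} with $\kappa=2$. The resulting $\phi$ has $M>0$ near the base point, so $\psi$ is a locally strictly convex solution of \eqref{psi}. As in the preceding proof, \eqref{par} defines a graph $v$ over $\{d>0\}$ which satisfies \eqref{main}. It is locally convex and solves \eqref{v}. Both $v$ and $Dv=(z,1)/\tau$ tend to zero at $\Gamma_t$, so the extension of $v$ by zero is $C^1$ and convex.

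{\bf Part (2).}
We construct two solutions whose interfaces agree for some time and then separate. Let $D$ be the part of the closed unit ball centred at $\frac12e_{n+1}$ which lies in $\{y_{n+1}\ge0\}$. For $0\le\ell\le1$, let $\Omega_t^\ell$ be the flow of $D+[0,\ell]e_{n+1}$. Denote its support function by $S^\ell$ and the radius of its flat side by $R_\ell(t)$. Since $\Omega_t^\ell\supset\Omega_t^0$, all these flat sides survive on a common interval $(0,T_0)$.

Comparison with enclosing spheres shows that every normal with $-1<\omega_{n+1}<0$ belongs to $\mathcal R$ for $t>0$, and that $R_\ell(t)<R_\ell(0)$. So Theorem \ref{thm1} applies for $0<t<T^*$, and $R_\ell'<0$. Let
\[
t_\ell=\sup\{t:\ S^\ell(e_1,t)=1\}
\]
be the lifetime of the cylindrical belt. Comparison with the unit sphere gives $S^0(e_1,t)<1$ for $t>0$. By continuous dependence on the data, $t_\ell\to0$ as $\ell\to0$.

\emph{Step 1: $t_\ell>0$ for $\ell>0$.}
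Put $x=y_{n+1}-\frac{1+\ell}2$ and $k=\frac{2p-1}{p-1}>2$. Consider the hypersurface
\[
|y|=1-\zeta^k,\qquad\zeta=(|x|-\tfrac\ell4+at)_+,\qquad|x|\le\tfrac\ell2,\quad at\le\tfrac\ell8 .
\]
Its inward speed is at least $ca\zeta^{k-1}$, while $K^p\le C\zeta^{p(k-2)}=C\zeta^{k-1}$. So for large $a$ it is an inner barrier. Its ends lie in the interior of $\Omega_0^\ell$, hence in that of $\Omega_t^\ell$ for a short time. Comparing with smooth solutions which approximate from outside, we see that the barrier stays in $\Omega^\ell_t$ for a short time. Thus $t_\ell>0$.

Fix $\ell\in(0,1)$ so small that $t_\ell<\min\{t_1,T_0\}$.

\emph{Step 2: For $t<t_\ell$ we have $S^1=\tilde S:=S^\ell+(1-\ell)\max\{\omega_{n+1},0\}$.}
The body $\Omega_t^1$ contains $\Omega_t^\ell$ and its translate by $(1-\ell)e_{n+1}$, so $S^1\ge\tilde S$. For the reverse inequality, move the origin to an interior point of $\Omega_{t_\ell}^\ell$. For $q>1$ let
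\[
\hat S(\omega,t)=q\,\tilde S(\omega,q^{-np-2}t).
\]
At a normal where $\tilde S$ has not yet decreased, $\hat S>S^1(\cdot,0)$. At any other normal we have $\omega_{n+1}\ne0$, since $t<t_\ell$. There, by Lemma \ref{moved}, $\hat S$ is smooth and $-\hat S_t=q^{-1}(\det\hat r_{ij})^{-p}<(\det\hat r_{ij})^{-p}$. So a smooth solution starting inside $\Omega_0^1$ cannot touch $\hat S$ from below. Passing to the limit and letting $q\to1$, we get $S^1\le\tilde S$.

\emph{Step 3: Conclusion.}
By Step 2, $R_1=R_\ell$ on $(0,t_\ell)$. Suppose that both radii are analytic on $(0,T_0)$. Then they agree on this whole interval. By the uniqueness in Proposition \ref{fuchs}, at each such time $S^1=S^\ell$ on an open subset of $\{-1<\omega_{n+1}<0\}$. This set is connected, and both functions are analytic on it. So they agree on it, and by continuity at $e_1$. But for $t_\ell<t<\min\{t_1,T_0\}$ we have $S^\ell(e_1,t)<1=S^1(e_1,t)$, a contradiction. Hence one of $R_1$ and $R_\ell$ is not analytic.
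\end{proof}

\begin{thebibliography}{99}

\bibitem{A00} B. Andrews, Motion of hypersurfaces by Gauss curvature. {\em Pacific J. Math.} 195 (2000), 1--34.

\bibitem{BG} M. S. Baouendi and C. Goulaouic, Cauchy problems with characteristic initial hypersurface. {\em Comm. Pure Appl. Math.} 26 (1973), 455--475.

\bibitem{B} F. E. Browder, Real analytic functions on product spaces and separate analyticity. {\em Canad. J. Math.} 13 (1961), 650--656.

\bibitem{Ca} L. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations. {\em Ann. of Math.} 130 (1989), 189--213.

\bibitem{CW} A. Chau and B. Weinkove, Smoothness up to the free boundary for the $p$-Laplacian evolution equation and the $\alpha$-Gauss curvature flow. arXiv:2412.10144.

\bibitem{C85} B. Chow, Deforming convex hypersurfaces by the $n$-th root of the Gaussian curvature. {\em J. Differential Geom.} 22 (1985), 117--138.

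\bibitem{C91} B. Chow, On Harnack's inequality and entropy for the Gaussian curvature flow. {\em Comm. Pure Appl. Math.} 44 (1991), 469--483.

\bibitem{DH} P. Daskalopoulos and R. Hamilton, The free boundary in the Gauss curvature flow with flat sides. {\em J. Reine Angew. Math.} 510 (1999), 187--227.

\bibitem{DL} P. Daskalopoulos and K.-A. Lee, Worn stones with flat sides all time regularity of the interface. {\em Invent. Math.} 156 (2004), 445--493.

\bibitem{DS} P. Daskalopoulos and O. Savin, $C^{1,\alpha}$ regularity of solutions to parabolic Monge-Amp\`ere equations. {\em Amer. J. Math.} 134 (2012), 1051--1087.

\bibitem{F} A. Friedman, On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations. {\em J. Math. Mech.} 7 (1958), 43--59.

\bibitem{GGO} L. Giacomelli, M. V. Gnann and F. Otto, Regularity of source-type solutions to the thin-film equation with zero contact angle and mobility exponent between $3/2$ and $3$. {\em European J. Appl. Math.} 24 (2013), 735--760.

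\bibitem{GH} C. E. Guti\'errez and Q. Huang, A generalization of a theorem by Calabi to the parabolic Monge-Amp\`ere equation. {\em Indiana Univ. Math. J.} 47 (1998), 1459--1480.

\bibitem{H} R. Hamilton, Worn stones with flat sides. {\em Discourses Math. Appl.} 3 (1994), 69--78.

\bibitem{HJ} Q. Han and X. Jiang, Asymptotics and convergence for the complex Monge-Amp\`ere equation. arXiv:1806.05371.

\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, Regularity of free boundary for the Monge-Amp\`ere obstacle problem. arXiv:2111.10575.

\bibitem{HWZ1} G. Huang, X.-J. Wang and Y. Zhou, Long time regularity of the $p$-Gauss curvature flow with flat side. arXiv:2403.12292.

\bibitem{HWZ2} G. Huang, X.-J. Wang and Y. Zhou, Regularity of the $p$-Gauss curvature flow with flat side. arXiv:2407.05663.

\bibitem{KLR} L. Kim, K.-A. Lee and E. Rhee, $\alpha$-Gauss curvature flows with flat sides. {\em J. Differential Equations} 254 (2013), 1172--1192.

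\bibitem{K} H. Komatsu, The implicit function theorem for ultradifferentiable mappings. {\em Proc. Japan Acad. Ser. A} 55 (1979), 69--72.

\bibitem{L} G. M. Lieberman, {\em Second order parabolic differential equations.} World Scientific, 1996.

\bibitem{P} C. A. Pop, $C^0$-estimates and smoothness of solutions to the parabolic equation defined by Kimura operators. {\em J. Funct. Anal.} 272 (2017), 47--82; arXiv:1406.0742.

\bibitem{S} O. Savin, The obstacle problem for Monge Amp\`ere equation. {\em Calc. Var. Partial Differential Equations} 22 (2005), 303--320.

\bibitem{T} K. Tso, Deforming a hypersurface by its Gauss-Kronecker curvature. {\em Comm. Pure Appl. Math.} 38 (1985), 867--882.

\bibitem{W} C. Wagschal, Le probl\`eme de Goursat non lin\'eaire. {\em J. Math. Pures Appl.} 58 (1979), 309--337.

\end{thebibliography}
\end{document}
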